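# OPTIMAL GAUSSIAN APPROXIMATION OF SMALL JUMPS IN LÉVY-DRIVEN STOCHASTIC DIFFERENTIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the Euler scheme with step $1/n$ for a Lévy-driven S.D.E. with Lipschitz coefficient, when the jumps smaller than $\epsilon$ are replaced by Gaussian variables. For any square integrable scalar Lévy process, a suitable coupling gives a mean squared uniform error of order $n^{-1}+\epsilon^2\log^2(1/\epsilon)$. Neither term can be improved. This replaces Fournier's bound $n^{-1}+n\epsilon^2$, and it makes the cost of the scheme linear in $n$ for every Blumenthal-Getoor index below 2. In higher dimension, we obtain the same bound under the usual ellipticity condition on the small jumps, and a bound with $\log^5$ without any condition.

The same method gives the Komlós-Major-Tusnády rate for the approximation of a Lévy-driven S.D.E. by a Brownian one.

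## 1. INTRODUCTION

Consider a square integrable Lévy process in $\mathbb R^d$,

$$(1)\qquad Z_t=at+bB_t+\int_0^t\int z\,\tilde\Pi(ds,dz).$$

Here $a\in\mathbb R^d$, $b$ is a $d\times d$ matrix, $B$ is a standard Brownian motion, and $\tilde\Pi$ is an independent compensated Poisson measure with intensity $ds\,\nu(dz)$, where $\int|z|^2\nu(dz)<\infty$. Given $x_0\in\mathbb R^q$ and a Lipschitz map $\sigma:\mathbb R^q\to\mathbb R^{q\times d}$, let $X$ be the unique strong solution of

$$(2)\qquad X_t=x_0+\int_0^t\sigma(X_{s-})\,dZ_s.$$

We do not require $\sigma$ to be bounded, differentiable or elliptic.

We return to two questions studied by Fournier [11]. Section 2 concerns the simulation of $X$, and Section 3 its approximation by a Brownian S.D.E. Both reduce to an analogue, for solutions of (2), of the theorem of Komlós, Major and Tusnády [13]. We prepare it in Section 4 and prove it in Section 5. The main results are deduced in Section 6.

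## 2. NUMERICAL SIMULATION

The increments of $Z$ can rarely be sampled exactly. One may discard the jumps smaller than $\epsilon$, as in Rubenthaler [18]. Asmussen and Rosiński [2] proposed to replace them by a Gaussian term instead.

For $d=q=1$ and $\sigma$ bounded, Fournier [11] proved that the resulting Euler scheme has a mean squared uniform error at most $C(n^{-1}+n\delta_\epsilon)$, where $\delta_\epsilon\le\epsilon^2$ is defined below. He couples each increment separately, using a theorem of Rio [17]. Zhang [22] treated $d\ge2$ under further assumptions on $\nu$, and Bossy and Maurer [5] treated time-inhomogeneous equations. In these works, a mean squared error $1/n$ is reached with $\epsilon=1/n$.

Dereich [8, Theorem 3.1] applied Zaitsev's theorem [20] to a jump-adapted scheme, under an ellipticity condition on the small jumps. Up to logarithms, these jumps contribute $s\,m_{2,\epsilon}+\epsilon^2/s$ to his bound, where $s$ is an auxiliary time step. This is at best $\epsilon\sqrt{m_{2,\epsilon}}$.

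In all these estimates, an error of size $\epsilon$ is made on each time step, and these errors accumulate. We show that the accumulation can be avoided, up to a logarithm which is necessary.

**2.1. Notation.** We write $|\cdot|$ for Euclidean and Frobenius norms. For $\epsilon\in(0,\infty]$ and $p\ge2$, set

$$F_\epsilon=\nu(|z|>\epsilon),\quad m_{p,\epsilon}=\int_{|z|\le\epsilon}|z|^p\nu(dz),\quad \delta_\epsilon=\frac{m_{4,\epsilon}}{m_{2,\epsilon}},\quad \Sigma_\epsilon=\int_{|z|\le\epsilon}zz^*\nu(dz),$$

and $m_p=m_{p,\infty}$. We put $\kappa=1$ if $d=1$, and $\kappa=5/2$ if $d\ge2$. We say that $E(\vartheta)$ holds if the ratio of any two nonzero eigenvalues of $\Sigma_\epsilon$ is at most $\vartheta$. This is the ellipticity condition of [8], at the single level $\epsilon$.

**2.2. Numerical scheme.** With $W$ a further independent standard Brownian motion, let

$$Z^\epsilon_t=at+bB_t+\Sigma_\epsilon^{1/2}W_t+\int_0^t\int_{|z|>\epsilon}z\,\tilde\Pi(ds,dz).$$

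The scheme is given by $X^{n,\epsilon}_0=x_0$ and

$$X^{n,\epsilon}_{(i+1)/n}=X^{n,\epsilon}_{i/n}+\sigma(X^{n,\epsilon}_{i/n})\big(Z^\epsilon_{(i+1)/n}-Z^\epsilon_{i/n}\big).$$

For $d=1$ it is the scheme of [11]. Its mean cost on $[0,T]$ is of order $T(n+F_\epsilon)$.

**2.3. Main result.**

**Theorem 1.** *Let $T>0$, $\epsilon\in(0,1)$ and $n\ge1$. One can couple $X$ and $X^{n,\epsilon}$ so that, for every real $p\ge2$,*

$$(3)\qquad \mathbb E\Big[\max_{i\le nT}|X_{i/n}-X^{n,\epsilon}_{i/n}|^2\Big]\le C\big(n^{-1}+p^{2\kappa}m_{p,\epsilon}^{2/p}\big).$$

*In particular,*

$$(4)\qquad \mathbb E\Big[\max_{i\le nT}|X_{i/n}-X^{n,\epsilon}_{i/n}|^2\Big]\le C\big(n^{-1}+\epsilon^2\log^{2\kappa}(e+m_{2,\epsilon}/\epsilon^2)\big).$$

*Under $E(\vartheta)$, (4) holds in every dimension with $\kappa=1$ and with $C\vartheta$ in place of $C$. The constant $C$ depends only on $T,d,q$ and on upper bounds for $\mathrm{Lip}(\sigma)$, $|\sigma(x_0)|$ and $\mathbb E|Z_1|^2$.*

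The case $p=4$ already contains Fournier's bound, in every dimension, since $m_{4,\epsilon}^{1/2}\le n\delta_\epsilon+m_2/n$. The next result shows that (4) is sharp when $\kappa=1$.

**Proposition 2.** *Let $d=q=T=1$ and $b=0$.*

*(i) Let $a=0$, $\sigma\equiv1$ and $\nu(dz)=z^{-1-\alpha}\mathbf 1_{(0,1)}(z)dz$, with $\alpha\in(1,2)$. There is $c>0$ such that, for all small $\epsilon$, all $n\ge\epsilon^{-\alpha}$ and every coupling, the left side of (4) is at least $c\,\epsilon^2\log^2(1/\epsilon)$.*

*(ii) Let $Z$ be a standard Poisson process, $\sigma(x)=x$ and $x_0=1$. For all $n$, all $\epsilon<1$ and every coupling, the left side of (4) is at least $1/(2en)$.*

In (i), the choice $p=\log(1/\epsilon)$ gives $m_{p,\epsilon}^{2/p}\le C\epsilon^2$. So for $d=1$ the factor $p^2$ in (3) is also of the right order.

**2.4. Optimisation.** For $n\ge3$, take $\epsilon=n^{-1/2}\log^{-\kappa}n$. By (4), the mean squared error is at most $C/n$.

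- If $F_\epsilon=O(\epsilon^{-\alpha})$ for some $\alpha<2$, the cost is $O(n)$, as for a Brownian S.D.E. The bound of [11] gives $n^{\max(1,\alpha)}$. That of [8] gives $n^{\max(1,2\alpha/(4-\alpha))}$, up to logarithms.
- For arbitrary $\nu$, we have $F_\epsilon\le m_2\epsilon^{-2}$. The cost is then $O(n\log^{2\kappa}n)$, against $O(n^2)$ in [11].

By Proposition 2(i), when $d=1$ this cutoff is in general the largest possible, up to a constant factor.

**2.5. Discussion.** Our coupling depends on $T$ and is not adapted. It bounds the Wasserstein distance between the laws of the paths, and hence the bias for Lipschitz functionals of the path.

For constant $\sigma$, bounds of this type go back to [13] and Sakhanenko [19] when $d=1$, and to Einmahl [10] and Zaitsev [20] when $d\ge2$. They do not transfer directly to (2), because the solution is not a continuous function of the driver for the uniform norm. Davie [7] used a dyadic coupling to simulate Brownian S.D.E.s under a nondegeneracy condition. Strong diffusion approximations in other settings are given in [12, 14].

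One point remains open. When $d\ge2$ and $\Sigma_\epsilon$ is badly conditioned, we do not know whether $\kappa=5/2$ can be lowered to 1. A related question on the covariance conditions in Zaitsev's theorems is raised in [21].

## 3. BROWNIAN APPROXIMATION

Let $X^\epsilon$ solve (2) with $Z^\epsilon$ in place of $Z$. For $\epsilon=\infty$, the driver is the Brownian motion with drift which has the same mean and covariance as $Z$.

**Theorem 3.** *Let $T>0$ and $\epsilon\in(0,\infty]$. One can couple $X$ and $X^\epsilon$ so that, for every real $p\ge2$,*

$$\mathbb E\Big[\sup_{[0,T]}|X_t-X_t^\epsilon|^2\Big]\le Cp^{2\kappa}m_{p,\epsilon}^{2/p},$$

*with $C$ as in Theorem 1. If $\epsilon<\infty$ and $E(\vartheta)$ holds, the left side is also at most $C\vartheta\epsilon^2\log^2(e+m_{2,\epsilon}/\epsilon^2)$.*

For $\epsilon=\infty$, [11, Theorem 2] gives $C_p(m_p^{2/p}+n^{2/p-1}+nm_4)$, for $d=1$, $p\ge4$ and any $n\geq 1$. Thus the last two terms can be removed.

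**Corollary 4.** *If $\nu(|z|>\epsilon)=0$ for some $\epsilon\le1/2$, one can couple $X$ and $X^\infty$ so that*

$$\mathbb E\Big[\sup_{[0,T]}|X_t-X_t^\infty|^2\Big]\le C\epsilon^2\log^{2\kappa}(1/\epsilon).$$

The corresponding bound in [11] is $C_\eta\epsilon^{1-\eta}$, for any $\eta\in(0,1)$.

## 4. COUPLING RESULTS

In this section, $\xi$ is a centered infinitely divisible vector in $\mathbb R^d$ with covariance $2\,\mathrm{Id}$. Its Lévy measure $\pi$ is carried by $\{|z|\le N^{-1/2}\}$, where $N$ is larger than a constant depending on $d$. The constants $c,C$ depend only on $d$. The vectors $\gamma,\gamma',\gamma''$ are standard Gaussian. When we describe a law by a sum, the summands are independent.

For $\zeta\in\mathbb C^d$, write $\zeta^2=\zeta\cdot\zeta$. Then $\mathbb Ee^{\zeta\cdot\xi}=\exp(\zeta^2+\mathcal R(\zeta))$, where

$$\mathcal R(\zeta)=\int\Big(e^{\zeta\cdot z}-1-\zeta\cdot z-\tfrac12(\zeta\cdot z)^2\Big)\pi(dz).$$

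Since $\int|z|^3\pi(dz)\le2dN^{-1/2}$, we have

$$(5)\qquad |\nabla^2\mathcal R(\zeta)|\le C|\zeta|/\sqrt N\qquad\text{for }|\zeta|\le\sqrt N.$$

We first show that $\xi$ has a Gaussian component, up to a smoothing and an exponentially small error. Passing first to smooth summands is an idea of Sakhanenko, Einmahl and Zaitsev, see [21]. We implement it differently.

**Lemma 5.** *There is a random vector $\eta$ with $\mathbb E|\eta|^4\le C$, $|\mathbb E\eta|\le Ce^{-cN}$ and*

$$d_{TV}\big(\xi+\gamma'/\sqrt3,\ \eta+\gamma+\gamma'/\sqrt3\big)\le Ce^{-cN}.$$

*Proof.* By (5), we can fix $c_0\in(0,1/2)$ such that $|\mathcal R(\zeta)|\le|\zeta|^2/8$ for $|\zeta|\le2c_0\sqrt N$. Let $k=\lfloor c_0^2N/12\rfloor$ and $P(t)=\sum_{j\le k}t^j/j!$. Apply the differential operator $P(-\Delta)$ to the density of $\xi+\gamma$, and call the result $f$. Its Laplace transform is

$$\hat f(\zeta)=\mathbb E[e^{\zeta\cdot\xi}]\,e^{\zeta^2/2}P(-\zeta^2).$$

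Thus $\int f=1$ and $\int xf=0$. For $\lambda\in\mathbb R^d$,

$$(6)\qquad (2\pi)^de^{\lambda\cdot x}f(x)=\int e^{-iu\cdot x}\hat f(\lambda+iu)\,du.$$

*Step 1: tails.* For $|\lambda|\le c_0\sqrt N$ and $u\in\mathbb R^d$, we claim that

$$(7)\qquad |\hat f(\lambda+iu)|\le\exp(3|\lambda|^2-|u|^2/8).$$

Let $\zeta=\lambda+iu$. If $|u|\le c_0\sqrt N$, use the bound on $\mathcal R$ and $|P(-\zeta^2)|\le e^{|\zeta|^2}$. Otherwise, use $|\mathbb Ee^{\zeta\cdot\xi}|\le e^{9|\lambda|^2/8}$, $|P(-\zeta^2)|\le4^ke^{|\zeta|^2/4}$ and $4^k\le e^{|u|^2/8}$. This proves (7). By (6),

$$(8)\qquad |f(x)|\le C\exp(3|\lambda|^2-\lambda\cdot x)\qquad\text{for }|\lambda|\le c_0\sqrt N.$$

*Step 2: positivity.* Let $\varrho=c_1\sqrt N$, with $c_1\le c_0$ small, and $\Lambda(\zeta)=\zeta^2/2+\mathcal R(\zeta)$. For $|\zeta|\le2\varrho$ and $c_1$ small enough,

$$|\hat f(\zeta)e^{-\Lambda(\zeta)}-1|=|e^{\zeta^2}P(-\zeta^2)-1|\le2^{-k}e^{3|\zeta|^2}\le Ce^{-cN}.$$

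Fix $|x|\le\varrho/30$. Since $\Lambda(\lambda)\ge3|\lambda|^2/8$ on the ball $|\lambda|\le\varrho/10$, the function $\Lambda(\lambda)-\lambda\cdot x$ is positive on its boundary. So it has an interior minimiser $\lambda$, where $\nabla\Lambda(\lambda)=x$ and $\Lambda(\lambda)\ge0$. By (5), (6) and (7),

$$(2\pi)^de^{\lambda\cdot x-\Lambda(\lambda)}f(x)=\int_{|u|\le\varrho}e^{-|u|^2/2+O(c_1|u|^2)}\big(1+O(e^{-cN})\big)du+O\Big(\int_{|u|>\varrho}e^{3\varrho^2/100-|u|^2/8}du\Big).$$

If $c_1$ is small and then $N$ is large, the right side is within 1 of $(2\pi)^{d/2}$. As $f$ is real, $f(x)>0$.

*Step 3: conclusion.* Step 2 and (8) with $|\lambda|=\varrho/180$ give $\int(1+|x|)f_-\le Ce^{-cN}$. Also, (8) with $|\lambda|=1$ gives $|f(x)|\le Ce^{-|x|}$. Let $\eta$ have density $f_+/\int f_+$. It satisfies the moment bounds, and its density is within $Ce^{-cN}$ of $f$ in $L^1$.

Let $g$ be $f*\mathcal N(0,\frac43\mathrm{Id})$ minus the density of $\xi+\gamma'/\sqrt3$. Its Fourier transform has modulus at most

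$$e^{-|u|^2/6}\big(1-e^{-|u|^2}P(|u|^2)\big)\le(12/13)^ke^{-|u|^2/12}.$$

Hence $\sup|g|\le Ce^{-cN}$. Since $\int|x||g|\le C$, splitting the integral at $|x|=e^{c'N}$, with $c'$ small, gives $\int|g|\le Ce^{-c''N}$. □

The smoothing in Lemma 5 can be supplied by the Gaussian component of the next increment. This is the idea of the following lemma.

**Lemma 6.** *Let $r$ be a random vector and $M\ge1$. One can couple two families $(\omega_j,U_j,V_j)_{j\le M}$ and $(\omega'_j,U'_j,V'_j)_{j\le M}$ as follows. Each family consists of independent vectors. The $U_j,V_j,U_j',V_j'$ are standard Gaussian, $\omega_j$ is distributed as $\xi+r$, and $\omega_j'$ as $\gamma+\eta+r$. With $U_0=U_0'=0$, and outside an event of probability at most $CMe^{-cN}$, we have for all $j\le M$*

$$(9)\qquad (\omega_j+U_j-V_j,\ V_j-U_{j-1})=(\omega'_j+U'_j-V'_j,\ V'_j-U'_{j-1}).$$

*Proof.* We bound the total variation distance between the two sequences in (9) by Lindeberg's method, changing the law of $\omega_k$ for $k=M,\dots,1$. At step $k$, we have $\omega_{k+1}=\gamma_{k+1}+\eta_{k+1}+r_{k+1}$ and $\omega_k=w+r_k$, and $w$ changes from $\xi$ to $\gamma+\eta$. For $k=M$ we add dummy variables with index $M+1$.

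The sequence depends on $(w,U_k,V_{k+1},\gamma_{k+1})$ only through

$$w+U_k,\qquad V_{k+1}-U_k,\qquad \gamma_{k+1}-V_{k+1}.$$

The average $G=(U_k+V_{k+1}+\gamma_{k+1})/3$ has law $\mathcal N(0,\mathrm{Id}/3)$ and is independent of the two differences. Moreover, $U_k-G$ is a function of these differences. So the sequence is a function of $w+G$ and of variables independent of $(w,G)$.

By Lemma 5, step $k$ costs at most $Ce^{-cN}$. We take a maximal coupling of the two sequences and extend it to the two families by conditional sampling. □

Our next tool is an infinitesimal form of the dyadic construction of [13]. Let $M=2^K$, and let $\gamma_1,\dots,\gamma_M$ be independent standard Gaussian vectors. For a smooth field $u=(u_j(\gamma))_{j\le M}$ with $u_j\in\mathbb R^d$, set

$$\partial_u=\sum_ju_j\cdot\nabla_{\gamma_j},\qquad \delta(u)=\sum_j(\gamma_j\cdot u_j-\mathrm{div}_{\gamma_j}u_j).$$

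Then $\mathbb E[\varphi\,\delta(u)]=\mathbb E[\partial_u\varphi]$ whenever $\varphi$, $u$ and their derivatives grow at most exponentially.

Let $I=\{I^-+1,\dots,I^+\}$ be a dyadic subinterval of $I_0=\{1,\dots,M\}$. Put $G_I=|I|^{-1/2}\sum_{j\in I}\gamma_j$ and $\iota_I=\mathbf 1_I/|I|$. If $|I|\ge2$, with first half $I'$ and second half $I''$, put

$$H_I=(G_{I'}-G_{I''})/\sqrt2,\qquad \chi_I=(\mathbf 1_{I'}-\mathbf 1_{I''})/|I|.$$

For singletons, set $H_I=0$. The vectors $G_{I_0}$ and $(H_I)_{|I|\ge2}$ are independent and standard Gaussian. Finally, with $\mathcal E_y(x)=e^{y\cdot x-|y|^2/2}$ and $y=z/\sqrt{|I|}$, let

$$s_I=|I|\int\Big[\mathcal E_y(G_I)-1-y\cdot G_I-\tfrac12\big((y\cdot G_I)^2-|y|^2\big)\Big]\pi(dz).$$

**Lemma 7.** *There are smooth $\mathbb R^d$-valued functions $v_I$ of $G_I$ and, for $|I|\ge2$, $w_I$ of $(G_I,H_I)$, with derivatives of at most exponential growth, such that $\mathbb Ev_I=0$ and*

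$$\delta(\iota_Iv_I)=s_I,\qquad \delta(\chi_Iw_I)=s_{I'}+s_{I''}-s_I.$$

*With $\Upsilon_I=1+|G_I|+|H_I|$, both $|v_I|$ and $|w_I|$ are at most $CN^{-1/2}\Upsilon_I^2\exp(C\Upsilon_I/\sqrt N)$.*

*Proof.* We drop the index $I$ from $G$ and $H$, and set

$$v_I=|I|\int z\Big[\int_0^1\mathcal E_{ty}(G)dt-1-\tfrac12y\cdot G\Big]\pi(dz),$$

$$w_I=\frac{|I|}2\int z\Big[\mathcal E_y(G)\int_0^1\big(\mathcal E_{ty}(H)-\mathcal E_{-ty}(H)\big)dt-y\cdot H\Big]\pi(dz).$$

By Taylor's formula, both brackets are at most $C(|y|\Upsilon_I)^2e^{C|y|\Upsilon_I}$. This gives the bound, and clearly $\mathbb Ev_I=0$.

For scalar $\varphi$, we have $\delta(\iota_Iz\varphi(G))=(y\cdot G)\varphi-y\cdot\nabla\varphi$. When $\varphi=\mathcal E_{ty}$, this equals $\partial_t\mathcal E_{ty}(G)$, and the first identity follows. The same rule applies to $\chi_I$ and $H$, with $G$ held fixed. It gives

$$\delta(\chi_Iw_I)=\frac{|I|}2\int\Big[\mathcal E_y(G)\big(\mathcal E_y(H)+\mathcal E_{-y}(H)-2\big)-(y\cdot H)^2+|y|^2\Big]\pi(dz).$$

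This is $s_{I'}+s_{I''}-s_I$, because $\sqrt2\,G_{I'}=G+H$ and $\sqrt2\,G_{I''}=G-H$. □

We turn such fields into couplings by the superposition principle [1, Theorem 8.2.1]. Gaussian integration by parts along an interpolation is a known way to bound Wasserstein distances [16, 4]. Chatterjee [6] used Stein's method to obtain strong embeddings.

**Theorem 8.** *Let $(\mu_\theta)_{\theta\in[0,1]}$ be a weakly continuous family of probability measures on $\mathbb R^D$. Suppose that $\partial_\theta\mu_\theta+\mathrm{div}(\mathsf v_\theta\mu_\theta)=0$ in the sense of distributions, for a Borel field $\mathsf v$ with $\int_0^1\int|\mathsf v_\theta|^2d\mu_\theta d\theta<\infty$. Then there is a random absolutely continuous curve $(Y_\theta)$ such that $Y_\theta$ has law $\mu_\theta$ and $\dot Y_\theta=\mathsf v_\theta(Y_\theta)$ for almost every $\theta$.*

## 5. THE MAIN ESTIMATE

We work on $[0,1]$ and translate so that $x_0=0$. We write $\langle y\rangle=1+|y|$, $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, and $\|\cdot\|_\infty$ for the maximum of a path over the grid $\{i/n\}$. Let $\mathcal W_2$ be the quadratic Wasserstein distance for $\|\cdot\|_\infty$. For a Lévy process $Y$, let $\mathrm{Eul}_n(Y)$ be the Euler scheme for (2) driven by $Y$, and set

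$$\mathcal W(Y,Y')=\limsup_{n=2^k\to\infty}\mathcal W_2\big(\mathrm{Eul}_n(Y),\mathrm{Eul}_n(Y')\big).$$

This quantity satisfies the triangle inequality.

**Proposition 9.** *Let $L$, $S$, $W$ be independent Lévy processes in $\mathbb R^d$. Suppose that $W$ is a standard Brownian motion, and that $S$ is centered, has covariance $\mathrm{Id}$ and has jumps of norm at most $\sqrt\tau$. For every $d\times d$ matrix $R$,*

$$\mathcal W(L+RS,L+RW)\le C|R|\sqrt\tau\,\log(e+1/\tau).$$

Throughout this section, $C$ depends only on $d,q$ and on upper bounds for $\mathrm{Lip}(\sigma)$, $|\sigma(0)|$, $\mathbb E|L_1|^2$ and $|R|$. After some preliminaries (5.1 and 5.2), we use half of the jumps to create a Gaussian component (5.3). We then show that a Gaussian component allows one to remove jumps (5.4), and we conclude in 5.5.

**5.1. Euler scheme.** We use the following elementary bound repeatedly.

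**Lemma 10.** *Let $(y_j)_{0\le j\le k}$ be square integrable and adapted to $(\mathcal F_j)$. Let $\ell\in(0,1]$ and $\lambda\ge0$. Suppose that each $D_j=y_j-y_{j-1}$ satisfies*

$$k\,\mathbb E|D_j|^2+k^2\,\mathbb E\big|\mathbb E[D_j|\mathcal F_{j-1}]\big|^2\le C_0\ell\Big(\lambda^2+\mathbb E\max_{i<j}|y_i|^2\Big).$$

*Then $\mathbb E\max_j|y_j-y_0|^2\le C_1\ell(\lambda^2+\mathbb E|y_0|^2)$, where $C_1$ depends only on $C_0$.*

*Proof.* Apply Doob's inequality to the martingale part and the Cauchy-Schwarz inequality to the predictable part. Then use the discrete Gronwall lemma. □

Applied to the difference of two schemes, Lemma 10 gives

$$(10)\qquad \mathcal W(L+Y,L)\le C\|Y_1\|_2$$

for a centered Lévy process $Y$ independent of $L$, with $C$ depending also on a bound for $\|Y_1\|_2$. Together with $\mathbb E|X_t-X_s|^2\le C|t-s|$, it gives the classical estimate

$$(11)\qquad \mathbb E\|X-\mathrm{Eul}_n(Z)\|_\infty^2\le C/n,$$

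on any fixed time interval. It also shows that the schemes depend continuously on $\sigma$ for the uniform norm, uniformly in $n$. By mollification, we may therefore assume that $\sigma$ is smooth.

**5.2. Blocks.** By (10), we may assume that $R\neq0$ and that $\tau$ is as small as we wish. Let $A\ge1$ be a large constant depending only on $d$. Let $K$ be the largest integer with $2^{-K}\ge4AK\tau$, and set

$$M=2^K,\quad h=1/M,\quad N=\frac h{4\tau},\quad Q=\frac{\sqrt h}2R,\quad \rho=|R|\sqrt\tau.$$

Then

$$AK\le N\le4AK,\qquad |Q|^2=N\rho^2,\qquad K\le\log_2(1/\tau).$$

Our goal is the bound $C\rho K$. The vector $\xi=2S_{h/2}/\sqrt h$ satisfies the assumptions of Section 4. We choose $A$ so that the quantities $e^{-cN}$ in Lemmas 5 and 6 are at most $M^{-5}$.

Fix a power of two $n\ge M$. For grid times $t\in[(j-1)h,jh]$, let $\Phi^j_t(y)$ be the Euler scheme driven by $L$ and started from $y$ at time $(j-1)h$. Put $\Phi^j=\Phi^j_{jh}$. Lemma 10 yields

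$$(12)\qquad\begin{aligned}&\mathbb E\max_t|\Phi^j_t(y)-y|^2\le Ch\langle y\rangle^2,&&|\mathbb E\Phi^j(y)-y|\le Ch\langle y\rangle,\\&\mathbb E\max_t|\nabla\Phi^j_t(y)-\mathrm{Id}|^2\le Ch,&&|\mathbb E\nabla\Phi^j(y)-\mathrm{Id}|\le Ch.\end{aligned}$$

Given $y=(y_0,\dots,y_M)$, let $\mathcal P(y)$ be the path equal to $\Phi^j_t(y_{j-1})$ on $[(j-1)h,jh)$ and to $y_M$ at time 1. If $(y_{j-1},y'_{j-1})$ is independent of the $j$-th block of $L$ for each $j$, then

$$(13)\qquad \mathbb E\|\mathcal P(y)-\mathcal P(y')\|_\infty^2\le C\,\mathbb E\max_j|y_j-y'_j|^2.$$

To see this, write $\Phi^j_t=\mathrm{id}+(\Phi^j_t-\mathrm{id})$, bound the maximum over $j$ of the squared second part by the sum, and use (12).

Call a random vector $\omega$ *admissible* if $|\mathbb E\omega|\le C\sqrt h$ and $\mathbb E|\omega|^4\le C$. The vectors $\xi,\eta,\gamma$ are admissible, and so are sums of boundedly many of them. Given i.i.d. admissible vectors $\omega_j$ independent of $L$, define

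$$x_j=\Phi^j(x_{j-1})+\sigma(x_{j-1})Q\omega_j,\qquad \mathcal X(\omega)=\mathcal P(x).$$

Lemma 10 gives $\mathbb E\max_j\langle x_j\rangle^2\le C$. We write $\mathcal D(\omega,\omega')=\mathcal W_2(\mathcal X(\omega),\mathcal X(\omega'))$.

We need one more observation. Suppose that $\zeta_j\ge0$ is independent of $y_{j-1}$, and that $\mathbb P(\zeta_j>u\sqrt K)\le Ce^{K-Ku/C}$ for all $u>0$. Then

$$(14)\qquad \mathbb E\max_{j\le M}\langle y_{j-1}\rangle^2\zeta_j^2\le CK\,\mathbb E\max_j\langle y_j\rangle^2.$$

Indeed, $\mathbb E[\zeta_j^2\mathbf 1_{\zeta_j>u\sqrt K}]\le CK/M$ for a large constant $u$, and these tail contributions can be summed over $j$.

**Lemma 11.** *Let $\xi'$ be a copy of $\xi$. Then $\mathcal W_2(\mathrm{Eul}_n(L+RS),\mathcal X(\xi+\xi'))\le C\rho K$. The same holds with $W$ in place of $S$ and $2\gamma$ in place of $\xi+\xi'$.*

*Proof.* Take $\omega_j=2(S_{jh}-S_{(j-1)h})/\sqrt h$ and $\mathcal X=\mathcal X(\omega)$. On the $j$-th block, put

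$$\hat X_t=\Phi_t^j(x_{j-1})+\sigma(x_{j-1})R(S_t-S_{(j-1)h}).$$

Then $\hat X_{jh}=x_j$. The increment of $\hat X$ on the grid step starting at $t$ is $\sigma(\mathcal X_t)\Delta L+\sigma(x_{j-1})R\Delta S$. Moreover, $\mathbb E|\hat X_t-\mathcal X_t|^2\le C|R|^2h$ and $\mathbb E|\hat X_t-x_{j-1}|^2\le Ch$. Lemma 10 therefore gives

$$\mathbb E\|\mathrm{Eul}_n(L+RS)-\hat X\|_\infty^2\le C|R|^2h.$$

Each coordinate of $S$ satisfies $\mathbb Ee^{\lambda S_h^i}\le e^{\lambda^2h}$ when $\lambda^2\tau\le1$. By Doob's inequality with $\lambda=\pm\sqrt{K/h}$, we may apply (14) to $\zeta_j=h^{-1/2}\max_t|S_t-S_{(j-1)h}|$. This gives

$$\mathbb E\|\hat X-\mathcal X\|_\infty^2\le C|R|^2hK\le C\rho^2K^2.$$

The proof for $W$ is identical. □

The next lemma handles rare events, although $\sigma$ may be unbounded and $L$ has only two moments.

**Lemma 12.** *Let $\omega$ be admissible and $\Gamma\ge0$, with $(\Gamma,(\omega_j)_j)$ independent of $L$. Then*

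$$\mathbb E\Big[\Gamma\Big(\max_j\langle x_j\rangle^2+|R|^{-2}\|\mathcal X(\omega)-\mathcal X(0)\|_\infty^2\Big)\Big]\le CM\|\Gamma\|_2.$$

*Proof.* Let $x^0$ be the chain with $\omega=0$, and $\Xi_j=(1,x_j,(x_j-x^0_j)/|R|)$. Integrating over $\Phi^j$ only and using (12), we find

$$\mathbb E_{\Phi^j}|\Xi_j|^2\le|\Xi_{j-1}|^2\big(1+\sqrt h\,\lambda(\Xi_{j-1})\cdot\omega_j+Ch(1+|\omega_j|^2)\big),$$

for a vector-valued function $\lambda$ with $|\lambda|\le C$.

Let $\tilde\Xi$ be built from the same $\omega$ and an independent copy of $L$. Multiply the two inequalities and integrate over $\omega_j$. By admissibility, $\mathbb E[|\Xi_j|^2|\tilde\Xi_j|^2]$ grows by a factor at most $1+Ch$ at each step. Thus $\mathbb E[|\Xi_j|^2\,|\,\omega]$ is bounded in $L^2$, and $\mathbb E[\Gamma|\Xi_j|^2]\le C\|\Gamma\|_2$. Sum over $j$, and use (12) for the times inside the blocks. □

**5.3. Creating a Gaussian component.**

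**Lemma 13.** *If $r$ is admissible, then $\mathcal D(\xi+r,\gamma+\eta+r)\le C\rho K$.*

*Proof.* Take the two families of Lemma 6, independent of $L$. From the first one, define $y_{-1}=y_0=0$ and

$$y_j=\Phi^j(y_{j-1})+\sigma(y_{j-1})Q(\omega_j+U_j-V_j)+\sigma(y_{j-2})Q(V_j-U_{j-1}).$$

Define $y'$ in the same way from the second one. Then $y=y'$ outside the event $\mathcal N$ on which (9) fails, and $\mathbb P(\mathcal N)\le CM^{-4}$.

*Step 1.* We show that $\mathbb E\|\mathcal P(y)-\mathcal X(\omega)\|_\infty^2\le C\rho^2K^2$. The sequence $\bar y_j=y_j-\sigma(y_{j-1})QU_j$ satisfies

$$(15)\qquad \bar y_j-\bar y_{j-1}=\Phi^j(y_{j-1})-y_{j-1}+\sigma(y_{j-1})Q\omega_j+\big(\sigma(y_{j-2})-\sigma(y_{j-1})\big)QV_j.$$

We have $\mathbb E|y_j-\bar y_j|^2\le C|Q|^2\mathbb E\langle y_{j-1}\rangle^2$, and $|Q|^2\le Ch$ is small. So $\max_{i\le j}\mathbb E\langle y_i\rangle^2\le C\max_{i\le j}\mathbb E\langle\bar y_i\rangle^2$. Lemma 10 applied to (15) now gives $\mathbb E\max_j\langle\bar y_j\rangle^2\le C$. It follows that

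$$\mathbb E\max_j\langle y_j\rangle^2\le C,\qquad \mathbb E|y_j-\bar y_j|^2\le C|Q|^2,\qquad \mathbb E|y_j-y_{j-1}|^2\le Ch.$$

In particular, the last term of (15) is conditionally centered, with second moment at most $Ch|Q|^2$. By (12), Lemma 10 applies to $\bar y-x$ with $\lambda=|Q|$, and $\mathbb E\max_j|\bar y_j-x_j|^2\le C|Q|^2$.

By (14), $\mathbb E\max_j|y_j-\bar y_j|^2\le C|Q|^2K\le C\rho^2K^2$. The claim follows from (13). The same bound holds for $y'$ and $\omega'$.

*Step 2.* On $\mathcal N^c$, we compare $\mathcal X(\omega)$ and $\mathcal X(\omega')$ through $\mathcal P(y)=\mathcal P(y')$. On $\mathcal N$, we compare them through $\mathcal X(0)$. By Lemma 12, the contribution of $\mathcal N$ to the mean squared distance is at most

$$CM|R|^2\mathbb P(\mathcal N)^{1/2}=4CM^2|Q|^2\mathbb P(\mathcal N)^{1/2}\le C'|Q|^2.$$

This completes the proof. □

**5.4. Removing the jumps.**

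**Lemma 14.** *If $r$ is admissible, then $\mathcal D(\gamma+r+\xi,\ \gamma+r+\sqrt2\gamma')\le C\rho K$.*

*Proof. Step 1: transport.* For $\theta\in[0,1]$, let $\xi^\theta$ be the infinitely divisible vector with Laplace transform $\exp(\zeta^2+\theta\mathcal R(\zeta))$. Put $\omega^\theta_j=\gamma_j+r_j+\xi_j^\theta$, which is admissible uniformly in $\theta$. For $t\in\mathbb R^d$,

$$\mathbb E[e^{it\cdot\gamma_j}s_{\{j\}}]=e^{-|t|^2/2}\mathcal R(it).$$

Comparing Fourier transforms, we get for every bounded measurable $\varphi$

$$\mathbb E\varphi(\omega^\theta)-\mathbb E\varphi(\omega^0)=\int_0^\theta\mathbb E\Big[\varphi(\omega^{\theta'})\sum_js_{\{j\}}\Big]d\theta'.$$

By Lemma 7 and telescoping, $\sum_js_{\{j\}}=\delta(u)$, where

$$u=\iota_{I_0}v_{I_0}+\sum_{|I|\ge2}\chi_Iw_I.$$

Take $\varphi=f\circ\mathcal X$, with $f$ smooth and compactly supported, and integrate by parts in $\gamma$. The laws of $\mathcal X(\omega^\theta)$ then solve the continuity equation with velocity $\mathbb E[\partial_u\mathcal X\,|\,\mathcal X]$. By Theorem 8 and Jensen's inequality, it suffices to prove that $\mathbb E\|\partial_u\mathcal X\|_\infty^2\le C\rho^2K^2$, uniformly in $\theta$.

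On the $j$-th block, $\partial_u\mathcal X_t=\nabla\Phi_t^j(x_{j-1})\partial_ux_{j-1}$, and $(x_{j-1},\partial_ux_{j-1})$ is independent of that block of $L$. Arguing as for (13), we only need

$$(16)\qquad \mathbb E\max_j|\partial_ux_j|^2\le C\rho^2K^2.$$

Let $\mathcal F_j$ be generated by $(\gamma_i,r_i,\xi_i^\theta)_{i\le j}$ and by $L$ up to time $jh$. Let $J_{i,j}=\partial x_j/\partial x_i$. By (12) and Lemma 10, for $i\le k$,

$$(17)\qquad \mathbb E\Big[\max_{i\le j\le k}|J_{i,j}-\mathrm{Id}|^2\,\Big|\,\mathcal F_i\Big]+\big|\mathbb E[J_{i,k}|\mathcal F_i]-\mathrm{Id}\big|\le C(k-i)h.$$

For a dyadic interval $I$, we write $\ell=h|I|$ and $\mathbb E_I=\mathbb E[\,\cdot\,|\mathcal F_{I^-}]$.

*Step 2: a local estimate.* Let $(\phi,g)$ be $(\iota_I,v_I)$ or $(\chi_I,w_I)$. We claim that

$$(18)\qquad \mathbb E_I\max_{j\in I}\Big|\partial_{\phi g}x_j-\sigma(x_{I^-})Qg\sum_{i\le j}\phi(i)\Big|^2\le C\rho^2\ell\,\langle x_{I^-}\rangle^2.$$

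This is trivial for singletons, so let $|I|\ge2$. We have $\partial_{\phi g}x_j=Y_jQg$, where $Y_{I^-}=0$ and

$$Y_j=J_{j-1,j}Y_{j-1}+\phi(j)\sigma(x_{j-1}).$$

The matrix $\bar Y_j=Y_j-\sigma(x_{I^-})\sum_{i\le j}\phi(i)$ has increments

$$(J_{j-1,j}-\mathrm{Id})Y_{j-1}+\phi(j)\big(\sigma(x_{j-1})-\sigma(x_{I^-})\big).$$

By Lemma 7, $|Qg|^2\le C\rho^2e^{C\Upsilon_I}\le C\rho^2\sum_\lambda\mathcal E_\lambda(G_I,H_I)$, where $\lambda$ ranges over a fixed finite subset of $\mathbb R^{2d}$. It thus suffices to bound $\max_j|\bar Y_j|^2$ in mean under the probability with density $\mathcal E_\lambda(G_I,H_I)$.

This change of measure only shifts the $\gamma_j$, $j\in I$, by deterministic vectors of size $O(|I|^{-1/2})$. Hence $J_{j-1,j}-\mathrm{Id}$ and $(x_j-x_{j-1})/\langle x_{j-1}\rangle$ have conditional second moments at most $C\ell/|I|$. Their conditional means are at most $C(h+\sqrt{h/|I|})\le C\sqrt\ell/|I|$.

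We apply Lemma 10 twice, conditionally on $\mathcal F_{I^-}$ and with $k=|I|$. It bounds first the mean of $\max_j|x_j-x_{I^-}|^2$, and then that of $\max_j|\bar Y_j|^2$, by $C\ell\langle x_{I^-}\rangle^2$. This proves (18).

*Step 3: centering.* Since $\sum_i\chi_I(i)=0$, (18) shows that $\partial_{\chi_Iw_I}x_{I^+}$ has size $\rho\sqrt\ell$. Its mean may be of the same size, which is too large to be summed over $I$. We show that these means telescope across the scales. The argument is close in spirit to the stochastic sewing lemma [15]. Set

$$\beta_I=\mathbb E_I[\partial_{\iota_Iv_I}x_{I^+}]=\mathbb E_I[x_{I^+}s_I].$$

Since $\mathbb Ev_I=0$, (18) gives $|\beta_I|\le C\rho\sqrt\ell\langle x_{I^-}\rangle$, and $\beta_I=0$ for singletons. For $|I|\ge2$, put $k=(I')^+$ and

$$\Delta_I=\partial_{\chi_Iw_I}x_{I^+}+\beta_I-J_{k,I^+}\beta_{I'}-\beta_{I''}.$$

Integrating by parts with Lemma 7,

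$$\mathbb E_I[\partial_{\chi_Iw_I}x_{I^+}]=\mathbb E_I[x_{I^+}(s_{I'}+s_{I''}-s_I)]=\mathbb E_I[J_{k,I^+}\partial_{\iota_{I'}v_{I'}}x_k]+\mathbb E_I\beta_{I''}-\beta_I.$$

Therefore

$$\mathbb E_I\Delta_I=\mathbb E_I\big[J_{k,I^+}(\partial_{\iota_{I'}v_{I'}}x_k-\beta_{I'})\big].$$

The factor in parentheses is $\mathcal F_k$-measurable and centered under $\mathbb E_I$. By (18), its conditional $L^2$ norm is at most $C\rho\langle x_{I^-}\rangle$. Using (17) and (18), we obtain

$$(19)\qquad |\mathbb E_I\Delta_I|\le C\rho\ell\langle x_{I^-}\rangle,\qquad \mathbb E_I|\Delta_I|^2\le C\rho^2\ell\langle x_{I^-}\rangle^2.$$

*Step 4: summing over the scales.* Let $\mathcal M_j$ be the set of maximal dyadic intervals contained in $\{1,\dots,j\}$. It has at most one interval of each length. For $1\le k\le K$, put

$$\mathcal Y_j^k=\sum_{|I|=2^k,\ I^+\le j}J_{I^+,j}\Delta_I.$$

If $I^+\le j$, then $\partial_{\chi_Iw_I}x_j=J_{I^+,j}\partial_{\chi_Iw_I}x_{I^+}$. In $\sum_k\mathcal Y^k_j$, the terms $\beta_I$ cancel except for $I\in\mathcal M_j$. Hence

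$$(20)\qquad \partial_ux_j=\partial_{\iota_{I_0}v_{I_0}}x_j+\sum_{k=1}^K\mathcal Y_j^k-\sum_{I\in\mathcal M_j}J_{I^+,j}\beta_I+\sum_{I^-<j<I^+}\partial_{\chi_Iw_I}x_j.$$

We bound the maximum over $j$ of each term in $L^2$.

The first term contributes at most $C\rho$, by (18).

For $|I|=2^k$, we have $\mathcal Y^k_{I^+}=J_{I^-,I^+}\mathcal Y^k_{I^-}+\Delta_I$. By (17), (19) and Lemma 10, $\mathbb E\max_I|\mathcal Y^k_{I^+}|^2\le C\rho^2$. For $I^-\le j<I^+$, we have $\mathcal Y^k_j=J_{I^-,j}\mathcal Y^k_{I^-}$, and the argument used for (13) gives $\mathbb E\max_j|\mathcal Y_j^k|^2\le C\rho^2$. So the second term contributes at most $C\rho K$.

For each length, $\sum_I\mathbb E\max_{j\ge I^+}|J_{I^+,j}\beta_I|^2\le C\rho^2\sum_I\ell=C\rho^2$. So the third term contributes at most $C\rho K$.

In the last term, we replace $\partial_{\chi_Iw_I}x_j$ by $\sigma(x_{I^-})Qw_I\sum_{i\le j}\chi_I(i)$. By (18) and the same summation over $I$, this costs at most $C\rho K$. By Lemma 7 and $N\ge K$, what remains is at most

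$$(21)\qquad C\rho\,\max_i\langle x_i\rangle\ \max_j\sum_{I\ni j,\ |I|\ge2}\Upsilon_I^2\exp(C\Upsilon_I/\sqrt K).$$

*Step 5: the maximum in (21).* Let $\Theta_j=|G_{I_0}|^2+\sum_{I\ni j}|H_I|^2$ and $\Theta=\max_j\Theta_j$. Each $\Theta_j$ is chi-square with $d(K+1)$ degrees of freedom, so $\mathbb Ee^{\Theta/4}\le e^{CK}$.

Both $|G_{I'}|$ and $|G_{I''}|$ are at most $(|G_I|+|H_I|)/\sqrt2$. Young's convolution inequality then gives $\sum_{I\ni j}|G_I|^2\le C\Theta_j$. Consequently, the square of (21) is at most

$$C\rho^2K^2\,\Gamma\max_i\langle x_i\rangle^2,\qquad\text{where }\Gamma=\exp(C\sqrt{\Theta/K}).$$

Let $\lambda$ be a large constant. On $\{\Theta\le\lambda K\}$, $\Gamma$ is bounded. Moreover,

$$\mathbb E[\Gamma^2\mathbf 1_{\Theta>\lambda K}]\le Ce^{-\lambda K/8}\,\mathbb Ee^{\Theta/4}\le CM^{-2}.$$

Lemma 12 now gives $\mathbb E[\Gamma\max_i\langle x_i\rangle^2]\le C$. This proves (16). □

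**5.5. Conclusion.** *Proof of Proposition 9.* We apply Lemmas 13, 14, 13 and 14, in this order, along the chain of laws

$$\xi+\xi'\ \to\ \gamma+\eta+\xi'\ \to\ \gamma+\eta+\sqrt2\gamma'\ \to\ \xi+\sqrt2\gamma'\overset{d}=\gamma+\gamma'+\xi\ \to\ \gamma+\gamma'+\sqrt2\gamma''\overset{d}=2\gamma.$$

Each arrow costs at most $C\rho K$, uniformly in $n$. Lemma 11 identifies the two ends with the two Euler schemes, at the same cost. □

## 6. PROOFS OF THE MAIN RESULTS

To prove Theorem 3, we may take $T=1$, after replacing $Z_t$ by $Z_{Tt}$.

For a measure $\mu\le\nu$, let $Y^\mu$ be the centered pure jump Lévy process with Lévy measure $\mu$. Let $W^\mu$ be a Brownian motion with the same covariance, and $m_2(\mu)=\int|z|^2\mu(dz)$. Define

$$\mathcal C(\mu)=\sup_L\mathcal W(L+Y^\mu,L+W^\mu),$$

the supremum being over independent Lévy processes $L$ with $\mathbb E|L_1|^2+m_2(\mu)\le\mathbb E|Z_1|^2$. By the triangle inequality and (10),

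$$(22)\qquad \mathcal C(\mu+\mu')\le\mathcal C(\mu)+\mathcal C(\mu'),\qquad \mathcal C(\mu)\le C\sqrt{m_2(\mu)}.$$

Suppose that a centered Lévy process $Y$ has covariance $\Sigma$, and that its jumps satisfy $z^*\Sigma^{-1}z\le\tau$, the inverse being taken on the range of $\Sigma$. Then $Y=RS$ as in Proposition 9, with $R=\Sigma^{1/2}$. Indeed, take for $S$ the process $\Sigma^{-1/2}Y$, completed by an independent Brownian motion on $\ker\Sigma$. Replacing $Y$ by a Brownian motion with covariance $\Sigma$ thus costs at most

$$(23)\qquad C\sqrt{\tau\,\mathrm{tr}\,\Sigma}\,\log(e+1/\tau).$$

**Lemma 15.** *If $\mu\le\nu$ has mass at most $F$ and is carried by $\{|z|\le\varrho\}$, with $\varrho\le1$, then $\mathcal C(\mu)\le C\varrho\log^\kappa(e+F)$.*

*Proof.* For $d=1$, use (23) with $\tau=\varrho^2/m_2(\mu)\ge1/F$. For $F\le2$, use (22).

For $d\ge2$ and $F>2$, we use the outlier removal procedure of Dunagan and Vempala [9]. Let $\tau=2d\log(1+F)/F$ and $O_0=\mathbb R^d$. Define inductively

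$$\Sigma^{(k)}=\varrho^2\mathrm{Id}+\int_{O_k}zz^*\mu(dz),\qquad O_{k+1}=\{z\in O_k:\ z^*(\Sigma^{(k)})^{-1}z\le\tau\}.$$

Since $1-t\le-\log t$,

$$\tau\mu(O_k\setminus O_{k+1})\le\mathrm{tr}\big[(\Sigma^{(k)})^{-1}(\Sigma^{(k)}-\Sigma^{(k+1)})\big]\le\log\det\Sigma^{(k)}-\log\det\Sigma^{(k+1)}.$$

All the $\Sigma^{(k)}$ lie between $\varrho^2\mathrm{Id}$ and $(1+F)\varrho^2\mathrm{Id}$. Summing over $k$, we see that $O=\bigcap_kO_k$ satisfies $\mu(O^c)\le F/2$. On $O$, we have $z^*\Sigma^{-1}z\le\tau$, where $\Sigma=\lim_k\Sigma^{(k)}$.

Add to $Y^{\mu|_O}$ an independent Brownian motion with covariance $\varrho^2\mathrm{Id}$, apply (23), and remove that Brownian motion again. By (10), the first and last operations cost at most $C\varrho$. Since $\tau\,\mathrm{tr}\,\Sigma\le C\varrho^2\log(1+F)$, we get

$$\mathcal C(\mu|_O)\le C\varrho\log^{3/2}(e+F).$$

We repeat the argument with $\mu|_{O^c}$ and $F/2$. After at most $\log_2F$ rounds the remaining mass is at most 2, and (22) concludes the proof. □

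*Proof of Theorem 3.* Let $\mu$ be the restriction of $\nu$ to $\{|z|\le\epsilon\}$, so that $\mathcal W(Z,Z^\epsilon)\le\mathcal C(\mu)$. We may assume that $\mu\ne0$.

*Step 1.* Let $\varrho=m_{p,\epsilon}^{1/p}$. We show that $\mathcal C(\mu)\le Cp^\kappa\varrho$. If $\varrho>1$, this follows from (22), so let $\varrho\le1$. The part of $\mu$ on $\{|z|>\varrho\}$ has second moment at most $\varrho^2$. For $k\ge0$, the shell $\{2^{-k-1}\varrho<|z|\le2^{-k}\varrho\}$ has mass at most $2^{(k+1)p}$. The second moment of $\mu$ on $\{|z|\le2^{-k}\varrho\}$ tends to 0. By (22) and Lemma 15,

$$\mathcal C(\mu)\le C\varrho+C\sum_{k\ge0}2^{-k}\varrho\,((k+1)p)^\kappa\le Cp^\kappa\varrho.$$

Under $E(\vartheta)$, let $\lambda$ be the least nonzero eigenvalue of $\Sigma_\epsilon$. Then (23) with $\tau=\epsilon^2/\lambda$ gives directly

$$\mathcal C(\mu)\le C\sqrt\vartheta\,\epsilon\log(e+m_{2,\epsilon}/\epsilon^2).$$

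*Step 2.* By (11) and the gluing lemma, for each $n=2^k$ there is a coupling of $X$ and $X^\epsilon$ with

$$\Big\|\max_{i\le n}|X_{i/n}-X^\epsilon_{i/n}|\Big\|_2\le\mathcal W(Z,Z^\epsilon)+o(1).$$

View the two processes as indexed by the dyadic rationals of $[0,1]$. For the product topology these couplings are tight, since their marginals are fixed. Under any limit point, the maximum over each fixed dyadic grid has $L^2$ norm at most $\mathcal W(Z,Z^\epsilon)$. Monotone convergence and right continuity extend this bound to the supremum over $[0,1]$. □

*Proofs of Theorem 1 and Corollary 4.* The process $X^{n,\epsilon}$ is the Euler scheme of $X^\epsilon$, and $\mathbb E|Z_1^\epsilon|^2=\mathbb E|Z_1|^2$. Gluing the coupling of Theorem 3 with (11) gives (3), and also the assertion under $E(\vartheta)$.

Next, $m_{p,\epsilon}\le\epsilon^{p-2}m_{2,\epsilon}$. For $p=2\log(e+m_{2,\epsilon}/\epsilon^2)$, this gives $m_{p,\epsilon}^{2/p}\le e\,\epsilon^2$, and (4) follows. The same choice of $p$ in Theorem 3 proves Corollary 4. □

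*Proof of Proposition 2.* (i) We compare the extreme increments of the two paths, as in Bártfai's lower bound for strong approximations [3]. Let $\ell=\log(1/\epsilon)$, and let $\theta\le\alpha^2/12$ be a small constant. For small $\epsilon$, we can choose a multiple $t$ of $1/n$ in $[\theta\ell\epsilon^\alpha,2\theta\ell\epsilon^\alpha]$. Consider $\lfloor1/t\rfloor$ consecutive intervals of length $t$, and put $y=\frac12\sqrt{\alpha\theta}\,\epsilon\ell$.

On one such interval, $Z^\epsilon$ has no jump with probability at least $\epsilon^{2\theta/\alpha}$, and its compensating drift is negative. Its Gaussian increment has variance at least $\theta\epsilon^2\ell/2$. So this increment is below $-y$ with probability at least $\epsilon^{\alpha/3}$, for small $\epsilon$. Hence the increment of $Z^\epsilon$ is below $-y$ with probability at least $\epsilon^{\alpha/2}$. By independence, with probability tending to 1, this happens on at least one of the intervals.

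On the other hand, $\mathbb Ee^{-\lambda Z_t}\le\exp(C_\alpha t\lambda^\alpha)$ for $\lambda>0$. Taking $\lambda=\theta^{-1/\alpha}/\epsilon$, we get

$$\mathbb P(Z_t\le-y/2)\le\exp\Big(\ell\big(2C_\alpha-\tfrac14\sqrt\alpha\,\theta^{1/2-1/\alpha}\big)\Big)\le\epsilon^3,$$

provided $\theta$ is small enough, since $\alpha<2$. So with probability tending to 1, no increment of $Z$ on these intervals is below $-y/2$.

As $\sigma\equiv1$, under any coupling we have $\max_i|X_{i/n}-X^{n,\epsilon}_{i/n}|\ge y/4$ with probability tending to 1.

(ii) Here $X_1=2^{Z_1}$ is a power of 2. The scheme gives $X_1^{n,\epsilon}=3$ when its driver has exactly two jumps in $[0,1]$, both in the same time step. This event has probability $1/(2en)$, and on it the error is at least 1. □

## REFERENCES

[1] L. Ambrosio, N. Gigli, G. Savaré, *Gradient flows in metric spaces and in the space of probability measures*, 2nd ed., Birkhäuser, 2008.

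[2] S. Asmussen, J. Rosiński, *Approximations of small jumps of Lévy processes with a view towards simulation*, J. Appl. Probab. 38 (2001), 482–493.

[3] P. Bártfai, *Die Bestimmung der zu einem wiederkehrenden Prozess gehörenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation*, Studia Sci. Math. Hungar. 1 (1966), 161–168.

[4] T. Bonis, *Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem*, Probab. Theory Related Fields 178 (2020).

[5] M. Bossy, P. Maurer, *On the ε-Euler-Maruyama scheme for time-inhomogeneous jump-driven SDEs*, arXiv:2401.09338.

[6] S. Chatterjee, *A new approach to strong embeddings*, Probab. Theory Related Fields 152 (2012).

[7] A. M. Davie, *KMT theory applied to approximations of SDE*, in Stochastic Analysis and Applications 2014, Springer, 185–201.

[8] S. Dereich, *Multilevel Monte Carlo algorithms for Lévy-driven SDEs with Gaussian correction*, Ann. Appl. Probab. 21 (2011), 283–311.

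[9] J. Dunagan, S. Vempala, *Optimal outlier removal in high-dimensional spaces*, J. Comput. System Sci. 68 (2004).

[10] U. Einmahl, *Extensions of results of Komlós, Major, and Tusnády to the multivariate case*, J. Multivariate Anal. 28 (1989), 20–68.

[11] N. Fournier, *Simulation and approximation of Lévy-driven stochastic differential equations*, ESAIM Probab. Stat. 15 (2011), 233–248. We follow the numbering of arXiv:0901.3082.

[12] P. K. Friz, Y. Kifer, *Almost sure diffusion approximation in averaging via rough paths theory*, Electron. J. Probab. 29 (2024), no. 111.

[13] J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I*, Z. Wahrsch. Verw. Gebiete 32 (1975), 111–131.

[14] V. Konakov, D. Kucher, E. Mammen, *Strong invariance principles for diffusions, Markov chains and their perturbations*, arXiv:2606.11142.

[15] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).

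[16] M. Ledoux, I. Nourdin, G. Peccati, *Stein's method, logarithmic Sobolev and transport inequalities*, Geom. Funct. Anal. 25 (2015), 256–306.

[17] E. Rio, *Upper bounds for minimal distances in the central limit theorem*, Ann. Inst. Henri Poincaré Probab. Stat. 45 (2009), 802–817.

[18] S. Rubenthaler, *Numerical simulation of the solution of a stochastic differential equation driven by a Lévy process*, Stochastic Process. Appl. 103 (2003), 311–349.

[19] A. I. Sakhanenko, *Estimates in the invariance principle*, Trudy Inst. Mat. (Novosibirsk) 5 (1985), 27–44.

[20] A. Yu. Zaitsev, *Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments*, ESAIM Probab. Stat. 2 (1998), 41–108.

[21] A. Yu. Zaitsev, *Estimates for the strong approximation in multidimensional central limit theorem*, Proc. ICM 2002, arXiv:math/0304373.

[22] X. Zhang, *A multi-dimensional central limit bound and its application to the Euler approximation for Lévy-SDEs*, ESAIM Probab. Stat. 23 (2019), 112–135.
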